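\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\title[Elementary proofs of decidability]{An elementary proof of decidability for flow equivalence, unital graph $C^*$-algebras and quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyle and Steinberg used the Grunewald--Segal algorithm for arithmetic groups to decide several equivalence problems for poset-blocked integer matrices. We decide these problems with a convexity argument and the pigeonhole principle. This removes the theory of arithmetic groups from the proofs that flow equivalence of shifts of finite type, isomorphism and stable isomorphism of unital graph $C^*$-algebras, and isomorphism of $\Z$-representations of quivers are decidable. A single matrix identity replaces the construction that was needed to handle the class of the unit.
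\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a group of decidability theorems of Boyle and Steinberg \cite{BS}. Two shifts of finite type are \emph{flow equivalent} if some homeomorphism of their mapping tori carries directed flow lines to directed flow lines. The invariants of Parry and Sullivan \cite{PS} and of Bowen and Franks \cite{BF} led to Franks's classification of the irreducible shifts \cite{Fr}. The general classification is due to Huang, and is developed in \cite{Bo,BH}.

The matrices that present these shifts also present the Cuntz--Krieger algebras \cite{CK}. More generally, a countable directed graph defines a $C^*$-algebra, which is unital when the graph has finitely many vertices. Such a graph is specified by an adjacency matrix over $\Z_{\geq0}\cup\{\infty\}$. Building on work of Restorff \cite{Re}, Eilers, Restorff, Ruiz and S{\o}rensen \cite{ERRS} classified the unital graph $C^*$-algebras up to isomorphism and up to stable isomorphism, that is, isomorphism after tensoring with the compact operators.

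All these classifications end in a question about matrices. Let $\preceq$ be a partial order on $\PP=\{1,\dots,N\}$ for which $i\preceq j$ implies $i\leq j$. Let $\vec m,\vec n\in\Z_{\geq0}^N$ have sums $m,n$. For a commutative ring $S$, write $M_{\PP,\vec m,\vec n}(S)$ for the set of $m\times n$ matrices over $S$, divided into blocks $A_{ij}$ of size $m_i\times n_j$, with $A_{ij}=0$ unless $i\preceq j$. The ring $M_{\PP,\vec n}(S)=M_{\PP,\vec n,\vec n}(S)$ has unit group $\GL_{\PP,\vec n}(S)$, and $\SL_{\PP,\vec n}(S)$ is the subgroup in which all diagonal blocks have determinant $1$. Given $A,B\in M_{\PP,\vec m,\vec n}(\Q)$ and columns $x,y\in\Z^n$, the question is whether
\begin{equation}\label{problem}
UAV^{-1}=B\qquad\text{and}\qquad (V^{-1})^Tx-y\in B^T\Z^m
\end{equation}
hold for some $U\in\GL_{\PP,\vec m}(\Z)$ and $V\in\GL_{\PP,\vec n}(\Z)$ in which certain specified diagonal blocks have determinant $1$. The second condition records the class of the unit of a graph algebra. It is vacuous when $x=y=0$.

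Boyle and Steinberg decide this question with the orbit algorithm of Grunewald and Segal \cite{GS}, which rests on the reduction theory of Borel and Harish-Chandra \cite{BHC}. They apply the algorithm once for the first condition. For the second they apply it again, to a specially constructed algebraic group and an arithmetic subgroup of it \cite[Lemma 3.9]{BS}.

We make two independent simplifications. First, adding one row to $A$ and $B$ turns \eqref{problem} into a single linear equation (Lemma~\ref{border}). Second, the solutions of that equation form a translate of an associative algebra, as soon as one of them is invertible. In an algebra, the quadratic forms used in reduction theory can be averaged, and this gives a short direct bound on the search for a solution (Lemma~\ref{divisors}). The proof needs only the theorems of Wedderburn and Frobenius and a packing estimate. It also covers quiver representations.

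The ingredients have a history. The convex set of forms with minimum at least $1$ comes from Voronoi's theory of perfect forms, and our shrinking step is a discrete version of Ash's well-rounded retraction \cite{Ash}. The closest earlier work is that of Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite{BCNS}, who follow Opgenorth \cite{Op} in using perfect forms to compute unit groups of orders. We need neither perfect forms nor the Voronoi tessellation. Bounds for generators of unit groups were obtained from the geometry of numbers by Lenstra \cite{Le} for number fields and by Chinburg and Stover \cite{CS} for division algebras. The passage to an endomorphism ring modulo its radical is used by Bley, Hofmann and Johnston \cite{BHJ}; their isomorphism test, like that of \cite{HJ}, places restrictions on the algebra. Our pigeonhole step is the classical one from Dirichlet's unit theorem, and bordering is the usual way to make an affine action linear.

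Like \cite{BS}, we quote the classification theorems that reduce the dynamical and $C^*$-algebraic problems to matrices, and we do not obtain practical algorithms. The result of \cite{BS} on \eqref{problem} also allows $(U,V)$ to range over an arbitrary algebraic group. That version contains the general orbit problem and is not needed for the applications. We deduce it from \cite{GS} in a few lines (Theorem~\ref{generalH}), and make no other use of \cite{GS}.

\section{Unimodular matrices and divisors}

Finitely generated abelian groups are given by generators and relations, and their subgroups by generators. We use freely that kernels, images, indices and membership can be computed by Smith normal form.

Call a subspace $E\subseteq M_n(\Q)$ \emph{ternary} if $ab^{-1}a'\in E$ whenever $a,b,a'\in E$ and $b$ is invertible. The homomorphisms between two representations of the same dimension are the typical example.

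\begin{theorem}\label{engine}
There is an algorithm which, given a subgroup $L\subseteq M_n(\Z)$ with $\Q L$ ternary and an integer matrix $w\in\Q L$, decides whether $w+L$ meets $\GL_n(\Z)$, and if so finds a matrix in the intersection.
\end{theorem}

An \emph{order} in a finite-dimensional $\Q$-algebra is a unital subring spanned over $\Z$ by a basis of the algebra. It is given by its multiplication table. An element $y$ of an order $R$ is a \emph{divisor} of the positive integer $c$ if $y$ is invertible in $\Q R$ and $cy^{-1}\in R$. Write $\Gamma_k(R)$ for the group of units of $R$ that lie in $1+kR$.

\begin{proof}
The determinant is a polynomial on $\Q L$. If it vanishes identically, the answer is no. Otherwise find an invertible $b\in L$, let $b'$ be its adjugate, and put $c=|\det b'|$. Since $\Q L$ is ternary, $\mathcal A=(\Q L)b^{-1}$ is a unital subalgebra of $M_n(\Q)$. The group $Lb'$ has finite index $k$ in the order $R=\mathcal A\cap M_n(\Z)$. Thus $Y=(w+L)b'$ is a union of cosets of $kR$ in $R$. We must decide whether some $y\in Y$ has $|\det y|=c$. Any such $y$ is a divisor of $c$, because $cy^{-1}$ is an integer matrix in $\mathcal A$.

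The radical of $\mathcal A$ is the kernel of the form $(a,a')\mapsto\tr(aa')$, so it is computable. Let bars denote images modulo the radical. Then $\bar R$ is an order in a semisimple algebra. The radical annihilates the composition factors of $\Q^n$, so $\det$ descends to a multiplicative function $\bar R\to\Z$, which is $\pm1$ on units. Hence
\[
\{\bar y\in\bar Y : |\det\bar y|=c\}
\]
consists of divisors of $c$ and is stable under left multiplication by $\Gamma_k(\bar R)$. If this set is nonempty, it meets the finite set supplied by Lemma~\ref{divisors} below. Test the members of that finite set. If one passes, lift it to $Y$ and multiply on the right by $(b')^{-1}$.
\end{proof}

\begin{lemma}\label{divisors}
Given an order $R$ in a semisimple $\Q$-algebra and integers $c,k\geq1$, one can compute a finite set $F\subseteq R$ that meets $\Gamma_k(R)y$ for every divisor $y$ of $c$.
\end{lemma}

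\begin{proof}
We join $y$ to $1$ by a chain of bounded steps, and then bound the length of the chain.

Let $a_1,\dots,a_d$ be a basis of $R$ and put $D=R\otimes\R$. By the theorems of Wedderburn and Frobenius, $D$ is a product of matrix algebras over $\R$, $\C$ and $\mathbb H$. So we may realize $D$ as a unital algebra of real matrices that is closed under transposition. The same theorems hold over the real closed field of real algebraic numbers, so the $a_i$ may be taken to have algebraic entries. Exact arithmetic in that field is effective, and we find such matrices by exhaustive search.

Give $D$ the Euclidean norm $|x|^2=\lambda\tr(x^Tx)$, where the positive integer $\lambda$ is so large that $|x|\geq1$ on $R\setminus\{0\}$. Then $|xx'|\leq|x|\,|x'|$, and we can list the elements of $R$ in any given ball. Choose an integer $\alpha\geq\max(|1|,|a_1|,\dots,|a_d|)$, and set
\[
C=2cd^2\alpha,\qquad K=(Cd\alpha)^d .
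\]
For $g\in D^\times$, let $\nu(g)$ be the absolute value of the determinant of left multiplication by $g$ on $D$. If $z\in R\cap D^\times$, then $\nu(z)=[R:zR]$.

Call a quadratic form $q$ on $D$ \emph{admissible} if $q(x)=|gx|^2$ for some $g\in D^\times$ and $q\geq1$ on $R\setminus\{0\}$. The admissible forms are a convex set. Indeed, for $g,h\in D^\times$ and $0\leq t\leq1$, the positive square root of $(1-t)g^Tg+th^Th$ is a polynomial in that matrix, and so lies in $D^\times$.

If $|gx|^2$ is admissible, an open cube of side $1/d$ embeds in the torus $D/gR$, whose volume is at most $\nu(g)\alpha^d$. Therefore
\begin{equation}\label{volume}
\nu(g)\geq(d\alpha)^{-d}.
\end{equation}
An \emph{anchor} for an admissible form $q$ is an element $z\in R\cap D^\times$ with $q(z)\leq C^2$. Inequalities between forms are meant pointwise on $D$.

\smallskip
\emph{Step 1. If $z$ is an anchor for $q$, then $\nu(z)\leq K$ and $|z^{-1}x|\leq K\sqrt{q(x)}$ for all $x\in D$.}

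Write $q(x)=|gx|^2$. The $d$ singular values of left multiplication by $gz$ are at most $C$, and by \eqref{volume} their product is at least $\nu(z)(d\alpha)^{-d}$. So $\nu(z)\leq K$. As $\nu(z)\geq1$, each singular value is at least $1/K$. Hence $|gx|=|gz\cdot z^{-1}x|\geq|z^{-1}x|/K$.

\smallskip
\emph{Step 2. For every admissible $q$ there is an admissible $q'\leq q$ that has an anchor.}

Write $q(x)=|gx|^2$, and let $W$ be the right ideal of $D$ generated by the vectors of $gR$ of norm less than $2$. Since $D$ is closed under transposition, $W^\perp$ is also a right ideal. The linear map that fixes $W$ and halves $W^\perp$ therefore commutes with right multiplications, so it is left multiplication by some $h\in D^\times$. The form $|hgx|^2$ is at most $q$. It is admissible, because vectors of $gR$ of norm less than $2$ are fixed and the others lose at most half their length.

If $W\neq D$, then $\nu(hg)\leq\nu(g)/2$. By \eqref{volume}, after finitely many replacements of $g$ by $hg$ we have $W=D$. Then $D$ is spanned by the products $xa_i$ with $x\in R$ and $|gx|<2$. Choose a basis $b_1,\dots,b_d$ among these products, so that $|gb_j|<2\alpha$. The determinant of left multiplication by $\sum t_jb_j$ is a nonzero polynomial of degree $d$ in the $t_j$, so it is nonzero for some $t_j\in\{0,\dots,d\}$. For these values $z=\sum t_jb_j$ is an anchor, since $|gz|\leq2d^2\alpha\leq C$.

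\smallskip
\emph{Step 3. For every divisor $y$ of $c$ there are $z_0,\dots,z_\ell\in R\cap D^\times$ with $z_0=y$ and}
\begin{equation}\label{chain}
z_\ell=1,\qquad \nu(z_i)\leq K\quad(i\leq\ell),\qquad |z_{i+1}^{-1}z_i|\leq2KC\quad(i<\ell).
\end{equation}

The forms $p(x)=|x|^2$ and $q_0(x)=|cy^{-1}x|^2$ are admissible, and $z_0=y$ is an anchor for $q_0$. There is $\varepsilon\in(0,1)$ such that $\varepsilon p\leq q$ for every admissible $q\leq q_0+p$. Indeed, if $q(x)=|gx|^2$, the singular values of left multiplication by $g$ are bounded above, and their product is bounded below by \eqref{volume}. The number $\varepsilon$ depends on $y$, but it will not enter the final bound.

By convexity and Step 2, we can successively choose admissible forms
\[
q_{i+1}\leq(1-\varepsilon)q_i+\varepsilon p
\]
with anchors $z_{i+1}$. Induction gives $q_i\leq(1-\varepsilon)^iq_0+p$. It follows that $\varepsilon p\leq q_i$, and so $q_{i+1}\leq2q_i$. Now Step 1 gives $\nu(z_i)\leq K$ and
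\[
|z_{i+1}^{-1}z_i|\leq K\sqrt{q_{i+1}(z_i)}\leq K\sqrt{2q_i(z_i)}\leq2KC .
\]
For large $\ell$ we have $q_\ell\leq2p$, so we may take the anchor $z_\ell$ to be $1$.

\smallskip
\emph{Step 4. Shortening the chain.}

Take a shortest sequence in $R\cap D^\times$ that satisfies \eqref{chain} and has $z_0\in\Gamma_k(R)y$. Since $[R:z_iR]\leq K$, each $z_i$ is a divisor of $K!$. Suppose that $z_i\equiv z_j$ modulo $kK!\,R$ for some $i<j$. Then
\[
u=z_jz_i^{-1}=1+(z_j-z_i)z_i^{-1}\in1+kR,
\]
and by symmetry $u^{-1}\in1+kR$. So $u\in\Gamma_k(R)$, and
\[
uz_0,\ \dots,\ uz_i=z_j,\ z_{j+1},\ \dots,\ z_\ell
\]
is a shorter sequence of the same kind, a contradiction. Thus the $z_i$ are distinct modulo $kK!\,R$, and $\ell<(kK!)^d$. Finally $z_0=(z_\ell^{-1}z_{\ell-1})\cdots(z_1^{-1}z_0)$, so we may take
\[
F=\bigl\{x\in R : |x|\leq(2KC)^{(kK!)^d}\bigr\}.\qedhere
\]
\end{proof}

\section{Bordered matrices}

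We first make \eqref{problem} linear.

\begin{lemma}\label{border}
Let $A,B$ be rational $m\times n$ matrices and let $x,y\in\Z^n$. Matrices $U\in\GL_m(\Z)$ and $V\in\GL_n(\Z)$ satisfy \eqref{problem} if and only if
\begin{equation}\label{linear}
\begin{pmatrix}U&0\\ z^T&t\end{pmatrix}\begin{pmatrix}A\\ x^T\end{pmatrix}
=\begin{pmatrix}B\\ y^T\end{pmatrix}V
\end{equation}
holds with $t=1$ for some $z\in\Z^m$.
\end{lemma}

\begin{proof}
The first $m$ rows say that $UAV^{-1}=B$. Given this, the last row is equivalent to $x^TV^{-1}-y^T=-z^TU^{-1}B$. As $z$ varies, $-z^TU^{-1}$ runs through all integer rows.
\end{proof}

\begin{theorem}\label{main}
There is an algorithm which, given $\PP,\vec m,\vec n$, matrices $A,B\in M_{\PP,\vec m,\vec n}(\Q)$, vectors $x,y\in\Z^n$ and subsets $I,J\subseteq\PP$, decides whether \eqref{problem} has a solution $(U,V)\in\GL_{\PP,\vec m}(\Z)\times\GL_{\PP,\vec n}(\Z)$ with $\det U_{ii}=1$ for $i\in I$ and $\det V_{jj}=1$ for $j\in J$. It finds a solution if there is one.
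\end{theorem}

\begin{proof}
The matrices
\[
\begin{pmatrix}U&0\\ z^T&t\end{pmatrix}\oplus V,\qquad
U\in M_{\PP,\vec m}(\Q),\quad V\in M_{\PP,\vec n}(\Q),\quad z\in\Q^m,\quad t\in\Q,
\]
form an algebra. Let $E$ be the subspace defined by \eqref{linear}. Abbreviate that equation as $\hat U\hat A=\hat BV$. For three solutions of which the second is invertible,
\[
\hat U_1\hat U_2^{-1}\hat U_3\hat A=\hat U_1\hat U_2^{-1}\hat BV_3=\hat U_1\hat AV_2^{-1}V_3=\hat BV_1V_2^{-1}V_3 ,
\]
so $E$ is ternary. Let $L$ be the group of integer matrices in $E$.

By Lemma~\ref{border}, we seek an element of $L$ of determinant $\pm1$ in which $t$ and the specified block determinants equal $1$. In any element of $L$ of determinant $\pm1$ these integers are $\pm1$, so it suffices to require that they be $1$ modulo $3$. This requirement selects some of the finitely many cosets of $3L$ in $L$. Apply Theorem~\ref{engine} to each of them.
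\end{proof}

The permitted matrices $V$ form a group, so $V^{-1}$ may be replaced by $V$ throughout \eqref{problem}. For a subgroup $G$ of $\GL_{\PP,\vec n}(\Z)$, call $A$ and $B$ \emph{$G$-equivalent} if $UAV=B$ for some $U,V\in G$. Taking $x=y=0$, and $I=J=\emptyset$ or $I=J=\PP$, gives the next result.

\begin{corollary}\label{square}
Both $\GL_{\PP,\vec n}(\Z)$-equivalence and $\SL_{\PP,\vec n}(\Z)$-equivalence of matrices in $M_{\PP,\vec n}(\Q)$ are decidable, with $\PP$ and $\vec n$ part of the input.
\end{corollary}

Flow equivalence reduces effectively to $\SL_{\PP,\vec n}(\Z)$-equivalence by \cite{Bo,BH}; the Appendix recalls the statements.

\begin{corollary}
One can decide whether two shifts of finite type are flow equivalent.
\end{corollary}

For graph algebras we quote two effective reductions from \cite[Section 14]{ERRS}, given in connection with Corollaries 14.3 and 14.7 there. Stable isomorphism of unital graph $C^*$-algebras reduces to the following question: given $A,B\in M_{\PP,\vec m,\vec n}(\Z)$, is there $(U,V)\in\GL_{\PP,\vec m}(\Z)\times\GL_{\PP,\vec n}(\Z)$ with $UAV=B$ and with $V_{jj}=1$ whenever $n_j=1$? Isomorphism reduces to the same question with the added condition $V^Tx-y\in B^T\Z^m$, for given $x,y\in\Z^n$. Both are instances of Theorem~\ref{main}, with $I=\emptyset$ and $J=\{j:n_j=1\}$.

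\begin{theorem}
Given two graphs with finitely many vertices, one can decide whether their $C^*$-algebras are isomorphic and whether they are stably isomorphic. In particular, both questions are decidable for Cuntz--Krieger algebras.
\end{theorem}

It remains to treat the version of \eqref{problem} for arbitrary groups, \cite[Theorem 3.5]{BS}. For $n=1$, $V=1$ and $x=y=0$, it is the orbit problem on $\Q^m$ for the integer points of any algebraic subgroup of $\GL_m$ defined over $\Q$. Here we do use \cite[Algorithm A]{GS}, in the following form. Suppose we are given rational polynomials defining a subgroup $G\leq\GL_r(\C)$, a linear action of $G$ on $\C^s$ by explicit regular functions over $\Q$, and $v,w\in\Q^s$. Then one can decide whether some $g\in G\cap\GL_r(\Z)$ takes $v$ to $w$, and find such a $g$ if it exists.

\begin{theorem}\label{generalH}
Given rational polynomials defining a subgroup $H$ of $\GL_m(\C)\times\GL_n(\C)$, rational $m\times n$ matrices $A,B$, and $x,y\in\Z^n$, one can decide whether \eqref{problem} has a solution in $H\cap(\GL_m(\Z)\times\GL_n(\Z))$, and find one if it exists.
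\end{theorem}

\begin{proof}
Let $G$ be the group of matrices $\hat U\oplus V$, where $\hat U=\left(\begin{smallmatrix}U&0\\ z^T&1\end{smallmatrix}\right)$, $(U,V)\in H$ and $z\in\C^m$. It is defined by the equations of $H$ together with linear ones, and it acts on $(m+1)\times n$ matrices by $X\mapsto\hat UXV^{-1}$. By Lemma~\ref{border}, the question is whether an element of $G\cap\GL_{m+n+1}(\Z)$ takes $\left(\begin{smallmatrix}A\\ x^T\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}B\\ y^T\end{smallmatrix}\right)$.
\end{proof}

\section{Diagrams of abelian groups}

A \emph{$\Z$-representation} of a finite quiver assigns a finitely generated abelian group $A_v$ to each vertex $v$, and a homomorphism $A_v\to A_{v'}$ to each edge from $v$ to $v'$. A morphism to a second representation $(B_v)$ is a family of homomorphisms $A_v\to B_v$ commuting with the edge maps.

\begin{theorem}
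Isomorphism of $\Z$-representations of finite quivers is decidable.
\end{theorem}

\begin{proof}
Put $A=\bigoplus A_v$ and $B=\bigoplus B_v$. We may assume that these groups have the same rank $n$. The morphisms form a computable subgroup $\mathcal H$ of $\Hom(A,B)$, since they are defined by linear conditions. After choosing bases modulo torsion, each $f\in\mathcal H$ induces a matrix $\bar f\in M_n(\Z)$. These matrices form a group $L$. Its span $\Q L$ is the space of morphisms between the two representations tensored with $\Q$, and so is ternary.

A morphism $f$ is an isomorphism if and only if it is bijective on torsion subgroups and $\bar f\in\GL_n(\Z)$. Let $k$ be the order of the torsion subgroup of $A$. The first condition depends only on the class of $f$ in the finite group $\mathcal H/k\mathcal H$. For each class $f+k\mathcal H$ that satisfies it, apply Theorem~\ref{engine} to $\bar f+kL$. (If $n=0$, only the first condition needs checking.)
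\end{proof}

The full and reduced $K$-webs of \cite{BH} are finite diagrams built from kernels and cokernels of submatrices, so they fall under this theorem.

\begin{corollary}
For two matrices in $M_{\PP,\vec n}(\Z)$, isomorphism of their full $K$-webs and isomorphism of their reduced $K$-webs are decidable.
\end{corollary}

\appendix
\section{Block sizes for flow equivalence}

We recall the reduction of flow equivalence to Corollary~\ref{square}, following the appendix of \cite{BS}. For $B\in M_{\PP,\vec m}(\Z)$ and $\vec r\geq\vec m$, form $B^{\vec r}\in M_{\PP,\vec r}(\Z)$ by adjoining an identity summand to each diagonal block and filling the other new positions with zeros. Two published results are used.

\begin{enumerate}
\item By \cite[Section 3]{Bo}, flow equivalence reduces effectively to the following question. Let $B\in M_{\PP,\vec m}(\Z)$ and $B'\in M_{\PP,\vec m'}(\Z)$, where $m_i=1$ exactly when $m_i'=1$. Is there $\vec r\geq\vec m,\vec m'$, with $r_i=1$ exactly when $m_i=1$, such that $B^{\vec r}$ and $(B')^{\vec r}$ are $\SL_{\PP,\vec r}(\Z)$-equivalent?
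\item Let $X,X'\in M_{\PP,\vec n}(\Z)$ and $\vec r\geq\vec n$. Suppose that, whenever $n_i<r_i$, the entries of $X_{ii}$ have greatest common divisor $1$, and so do those of $X'_{ii}$. If $X^{\vec r}$ and $(X')^{\vec r}$ are $\SL_{\PP,\vec r}(\Z)$-equivalent, then $X$ and $X'$ are $\SL_{\PP,\vec n}(\Z)$-equivalent \cite[Corollary 4.11]{BH}.
\end{enumerate}

Put $n_i=1$ if $m_i=1$, and $n_i=2+\max(m_i,m_i')$ otherwise. If some $\vec r$ works in (1), we may enlarge it so that $\vec r\geq\vec n$. Whenever $n_i<r_i$, the $i$th diagonal blocks of $B^{\vec n}$ and $(B')^{\vec n}$ each contain an entry $1$. By (2), the choice $\vec r=\vec n$ then works as well. So the question in (1) is a single instance of Corollary~\ref{square}.

\begin{thebibliography}{BCNS15}

\bibitem[Ash84]{Ash} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984), 459--468.

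\bibitem[BHJ22]{BHJ} W. Bley, T. Hofmann and H. Johnston, \emph{Computation of lattice isomorphisms and the integral matrix similarity problem}, Forum Math. Sigma \textbf{10} (2022); arXiv:2202.03526.

\bibitem[BHC62]{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[BF77]{BF} R. Bowen and J. Franks, \emph{Homology for zero-dimensional nonwandering sets}, Ann. of Math. \textbf{106} (1977), 73--92.

\bibitem[Boy02]{Bo} M. Boyle, \emph{Flow equivalence of shifts of finite type via positive factorizations}, Pacific J. Math. \textbf{204} (2002), 273--317.

\bibitem[BH03]{BH} M. Boyle and D. Huang, \emph{Poset block equivalence of integral matrices}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3861--3886.

\bibitem[BS18]{BS} M. Boyle and B. Steinberg, \emph{Decidability of flow equivalence and isomorphism problems for graph $C^*$-algebras and quiver representations}, arXiv:1812.04555.

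\bibitem[BCNS15]{BCNS} O. Braun, R. Coulangeon, G. Nebe and S. Sch\"onnenbeck, \emph{Computing in arithmetic groups with Vorono\"{\i}'s algorithm}, J. Algebra \textbf{435} (2015), 263--285.

\bibitem[CS12]{CS} T. Chinburg and M. Stover, \emph{Small generators for $S$-unit groups of division algebras}, arXiv:1204.5968.

\bibitem[CK80]{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem[ERRS21]{ERRS} S. Eilers, G. Restorff, E. Ruiz and A. P. W. S{\o}rensen, \emph{The complete classification of unital graph $C^*$-algebras: Geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517; arXiv:1611.07120.

\bibitem[Fra84]{Fr} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

\bibitem[GS80]{GS} F. Grunewald and D. Segal, \emph{Some general algorithms. I: Arithmetic groups}, Ann. of Math. \textbf{112} (1980), 531--583.

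\bibitem[HJ20]{HJ} T. Hofmann and H. Johnston, \emph{Computing isomorphisms between lattices}, Math. Comp. \textbf{89} (2020), 2931--2963.

\bibitem[Len92]{Le} H. W. Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

\bibitem[Opg01]{Op} J. Opgenorth, \emph{Dual cones and the Voronoi algorithm}, Experiment. Math. \textbf{10} (2001), 599--608.

\bibitem[PS75]{PS} W. Parry and D. Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology \textbf{14} (1975), 297--299.

\bibitem[Res06]{Re} G. Restorff, \emph{Classification of Cuntz--Krieger algebras up to stable isomorphism}, J. Reine Angew. Math. \textbf{598} (2006), 185--210.

\end{thebibliography}

\end{document}
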